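# Mutation in 0-Auslander categories by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorsky, Nakaoka and Palu proved that an almost complete rigid subcategory of a 0-Auslander extriangulated category has exactly two complements, under suitable finiteness hypotheses, and that one exchange conflation joins them. We give a short direct proof. Its key step is that $N^m$ cannot map onto $N^n$ when $m<n$ and $N$ is a nonzero finite-dimensional vector space. The proof uses no reduction theory, minimal approximations, Grothendieck groups or higher extensions. It also removes one hypothesis of the original theorem and weakens another.

## 1. Introduction

### Definitions

Let $(\mathcal C,\mathbb E,\mathfrak s)$ be an extriangulated category [NP]. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. An object $P$ is *projective* if $\mathbb E(P,-)=0$, and injective objects are defined dually. Throughout, $\mathcal C$ is *0-Auslander* [GNP], which means:

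- every object $M$ has a *resolution*, a conflation $P_1\rightarrowtail P_0\twoheadrightarrow M$ with $P_0,P_1$ projective;
- every projective $P$ has a conflation $P\rightarrowtail Q\twoheadrightarrow I$ with $Q$ projective-injective and $I$ injective.

A subcategory $\mathcal T$ is *rigid* if $\mathbb E(\mathcal T,\mathcal T)=0$. A rigid $\mathcal T$ is *tilting* if every projective $P$ has a *$\mathcal T$-coresolution*, a conflation $P\rightarrowtail T^0\twoheadrightarrow T^1$ with $T^0,T^1\in\mathcal T$. A rigid $\mathcal T$ is *silting* if it lies in no proper thick subcategory. Here a subcategory is *thick* if it contains all three terms of a conflation whenever it contains two.

Fix a rigid subcategory $\mathcal U$ containing the projective-injective objects. Let $\underline{\mathcal C}$ be the additive quotient of $\mathcal C$ by the morphisms factoring through $\mathcal U$, and write $\underline{\mathrm{End}}$ for endomorphism rings in $\underline{\mathcal C}$. Put
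$$\mathcal Z=\{Z\in\mathcal C:\ \mathbb E(\mathcal U,Z)=0=\mathbb E(Z,\mathcal U)\}.$$
For $Z\in\mathcal Z$, the functors $\mathbb E(Z,-)$ and $\mathbb E(-,Z)$ vanish on $\mathcal U$, so they are defined on $\underline{\mathcal C}$.

A *complement* of $\mathcal U$ is an object $X$ such that $\operatorname{add}(\mathcal U,X)$ is tilting and $\underline{\mathrm{End}}(X)$ is local (in particular, nonzero). Complements lie in $\mathcal Z$.

### The theorem

**Theorem.**

1. *Up to isomorphism in $\underline{\mathcal C}$, the subcategory $\mathcal U$ has at most two complements.*
2. *Suppose that $\mathcal U$ has a complement, that every projective has a left $\mathcal U$-approximation, and that every injective has a right $\mathcal U$-approximation. Then $\mathcal U$ has exactly two complements up to isomorphism in $\underline{\mathcal C}$. Any representatives of the two can be labelled $X,Y$ so that there is a conflation*
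$$X\overset{i}{\rightarrowtail}U\overset{p}{\twoheadrightarrow}Y,\qquad U\in\mathcal U,$$
*in which $i$ is a left and $p$ a right $\mathcal U$-approximation. There is no conflation $Y\rightarrowtail U'\twoheadrightarrow X$ with $U'\in\mathcal U$.*
3. *If $\mathcal C$ is Krull–Schmidt, then (1) and (2) hold for the indecomposable objects $X\notin\mathcal U$ with $\operatorname{add}(\mathcal U,X)$ tilting, counted up to isomorphism in $\mathcal C$. The conflation in (2) is then unique up to isomorphism.*

One may replace "tilting" by "silting" throughout. The two notions agree by a result of Adachi and Tsukamoto [AT, Proposition 5.5], which [GNP] quotes. We reprove it in Section 5 to keep this paper self-contained. Sections 2–4 do not use it.

### Previous results

The two-complement property is due to Buan, Marsh, Reineke, Reiten and Todorov [BMRRT] and to Iyama and Yoshino [IY] in cluster tilting theory. For two-term silting complexes it is due to Derksen and Fei [DF] and to Adachi, Iyama and Reiten [AIR].

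The unified statement is the main theorem of Gorsky, Nakaoka and Palu [GNP, Theorem 4.26 and Corollary 4.28]. They assume:

- (a) the approximations in part (2) exist;
- (b) for every complement $X$, every projective of the reduction $\mathcal Z/[\mathcal U]$ has a left $\operatorname{add}X$-approximation;
- (c) $\mathcal Z/[\mathcal U]$ is Krull–Schmidt.

Their proof treats indecomposability and isomorphism of complements in the reduction. Under (c), this is exactly our convention. Section 6 shows why the convention is needed when $\mathcal C$ is not Krull–Schmidt.

Their version for objects [GNP, Theorem 1.3] concerns a basic silting object $R'\oplus X$, with $X$ indecomposable, in a Hom-finite Krull–Schmidt category with no nonzero projective-injectives. It is the case $\mathcal U=\operatorname{add}R'$ of part (3), since Hom-finiteness provides the approximations.

The closest earlier proofs that I know are the following.

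- **[GNP]** passes to the extriangulated category $\mathcal Z/[\mathcal U]$ and shows that it is hereditary. It then takes minimal approximations there, using (b) and (c), and applies a version of Aihara and Iyama's lemma that the two terms of a minimal coresolution have no common summand [AI, Lemma 2.25].
- **Pan and Zhu** [PZ, Theorem 4.18] deduce the version for objects from their theory of silting interval reduction, in the manner of Jasso [J].
- **Kimura** [K, Lemma 2.10 and Proposition 2.12] gives a short proof for Krull–Schmidt categories of two-term complexes over a ring. It rests on the no-common-summand lemma and on results of [AI] about the silting order and the Grothendieck group. His "at most two" needs no approximation hypothesis, and his Example 2.13 shows that (a) cannot be dropped from "exactly two".
- **Liu, Pan and Zhou** [LPZ, Theorem 4.4] treat the two-term subcategories $\mathcal R*\mathcal R[1]$ of Krull–Schmidt triangulated categories, without assuming (b).

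### What is new

The crux is to show that a complement $X$ satisfies $\mathbb E(X,\mathcal Z)=0$ or $\mathbb E(\mathcal Z,X)=0$. Our new step is to prove this by counting. One use of the octahedral axiom gives integers $a,b\ge0$ and, for all $Z\in\mathcal Z$, surjections
$$\mathbb E(X,Z)^{b}\to\mathbb E(X,Z)^{a},\qquad \mathbb E(Z,X)^{a}\to\mathbb E(Z,X)^{b+1}.$$
Either $b<a$ or $a<b+1$, and the claim follows.

This replaces the reduction, the minimal approximations and the no-common-summand lemma. As a result, in an arbitrary 0-Auslander category, hypothesis (b) disappears and (c) is needed only to make $\underline{\mathrm{End}}(X)$ local. The remaining steps are economical forms of known arguments. They are proved in full and credited where they occur.

## 2. Tools

We take only the following three facts, and their duals, from the literature. They hold in every extriangulated category.

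**(T1) Exact sequences** [NP, Corollary 3.12]. A conflation $A\rightarrowtail B\twoheadrightarrow C$ of class $\delta$ gives an exact sequence
$$\mathcal C(M,B)\to\mathcal C(M,C)\xrightarrow{h\mapsto h^*\delta}\mathbb E(M,A)\to\mathbb E(M,B)\to\mathbb E(M,C).$$

**(T2) Composition** [NP, axiom (ET4)]. Let $A\rightarrowtail B\overset{p}{\twoheadrightarrow}C$ and $B\rightarrowtail D\twoheadrightarrow F$ be conflations of classes $\delta$ and $\varepsilon$. Then there are conflations
$$A\rightarrowtail D\twoheadrightarrow G,\qquad C\rightarrowtail G\twoheadrightarrow F.$$
In the first, the inflation is the composite $A\to B\to D$, and the class pulls back to $\delta$ along $C\to G$. The second has class $p_*\varepsilon$.

**(T3) Pushout** [NP, dual of Proposition 3.15]. Conflations $A\rightarrowtail B\twoheadrightarrow C$ and $A\rightarrowtail B'\twoheadrightarrow C'$ give conflations
$$B\rightarrowtail E\twoheadrightarrow C',\qquad B'\rightarrowtail E\twoheadrightarrow C.$$

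If $\mathbb E(C',B)=0=\mathbb E(C,B')$ in (T3), both new conflations split, so $B\oplus C'\cong B'\oplus C$. We call this *Schanuel's lemma*.

If $i:A\to B$ is an inflation and $f:A\to D$ is any morphism, then $\binom{i}{f}:A\to B\oplus D$ is an inflation. Indeed, it is the composite of the inflations $\binom{1}{f}$ and $i\oplus 1_D$.

The existence of resolutions gives one more fact (compare [GNP, Proposition 2.1]).

**(T4) Right exactness.** *The functor $\mathbb E(M,-)$ sends deflations to surjections, and $\mathbb E(-,M)$ sends inflations to surjections.*

*Proof.* A resolution of $M$ makes $\mathbb E(M,-)$ a quotient of $\mathcal C(P_1,-)$, which sends deflations to surjections. This proves the first claim.

Now take a conflation $A\rightarrowtail B\twoheadrightarrow C$ of class $\delta$, and a class $\theta\in\mathbb E(A,M)$ realized by $M\rightarrowtail L\overset{p}{\twoheadrightarrow}A$. By the first claim, $\delta=p_*\varepsilon$ for some $\varepsilon\in\mathbb E(C,L)$. Realizing $\varepsilon$ and applying (T2) gives conflations
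$$L\rightarrowtail H\twoheadrightarrow C,\qquad M\rightarrowtail H\twoheadrightarrow B. \tag{1}$$
The class of the second pulls back to $\theta$ along $A\to B$. ∎

## 3. At most two complements

The construction in the first lemma also occurs in [GNP, proof of Proposition 4.10] and [LPZ, §2].

**Lemma 1.** *Let $\mathcal T$ be tilting and let $\mathbb E(\mathcal T,M)=0$.*

*(a) There are projectives $P_0,P_1$, objects $T^0,T^1\in\mathcal T$, and conflations*
$$P_0\rightarrowtail T^0\twoheadrightarrow T^1,\qquad P_1\rightarrowtail T^0\twoheadrightarrow T^1\oplus M. \tag{2}$$

*(b) If also $\mathbb E(M,\mathcal T)=0$, then $M\in\mathcal T$.*

*Proof.* (a) Apply (T2) to a resolution $P_1\rightarrowtail P_0\twoheadrightarrow M$ and a coresolution $P_0\rightarrowtail T^0\twoheadrightarrow T^1$. This gives $P_1\rightarrowtail T^0\twoheadrightarrow G$ and $M\rightarrowtail G\twoheadrightarrow T^1$, and the latter splits.

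(b) Compare the second conflation of (2) with a coresolution $P_1\rightarrowtail S^0\twoheadrightarrow S^1$. Schanuel's lemma gives $S^0\oplus T^1\oplus M\cong T^0\oplus S^1\in\mathcal T$. ∎

Let $X$ be a complement, and put $\mathcal T=\operatorname{add}(\mathcal U,X)$ and $\Gamma=\underline{\mathrm{End}}(X)$. The functor $\underline{\mathcal C}(X,-)$ is fully faithful on summands of finite powers of $X$. It takes them to finitely generated projective $\Gamma$-modules, which are free because $\Gamma$ is local. Hence
$$\text{every object of }\mathcal T\text{ is isomorphic in }\underline{\mathcal C}\text{ to some }X^n. \tag{3}$$

**Lemma 2 (the count).** *Either $\mathbb E(X,\mathcal Z)=0$ or $\mathbb E(\mathcal Z,X)=0$.*

*Proof.* Take the conflations (2) for $M=X$, and write $T^0\cong X^a$ and $T^1\cong X^b$ in $\underline{\mathcal C}$. Let $Z\in\mathcal Z$. Apply $\mathbb E(-,Z)$ to the first conflation, using $\mathbb E(P_0,Z)=0$. Apply $\mathbb E(Z,-)$ to the second, using (T4). We obtain surjections
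$$\mathbb E(X,Z)^{b}\to\mathbb E(X,Z)^{a},\qquad \mathbb E(Z,X)^{a}\to\mathbb E(Z,X)^{b+1},$$
each given by a matrix over $\Gamma$. If $a>b$, the first forces $\mathbb E(X,Z)=0$. If $a\le b$, the second forces $\mathbb E(Z,X)=0$. Since $a$ and $b$ do not depend on $Z$, the lemma follows.

When these groups are finite-dimensional over a base field, "forces" is just a comparison of dimensions. In general it follows from two observations.

*(i) If $N\neq0$ is a finitely generated left or right $\Gamma$-module, and a matrix over $\Gamma$ maps $N^m$ onto $N^n$, then $m\ge n$.*

The module $N$ has a simple quotient, which must be the division ring $\Delta=\Gamma/\operatorname{rad}\Gamma$. So the same matrix maps $\Delta^m$ onto $\Delta^n$. This map is $\Delta$-linear for scalars acting on the other side, so $m\geq n$.

*(ii) The $\Gamma$-modules $\mathbb E(Z,X)$ and $\mathbb E(X,Z)$ are finitely generated.*

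Choose a resolution $P_1'\rightarrowtail P_0'\twoheadrightarrow Z$ and $\mathcal T$-coresolutions $P_j'\rightarrowtail S_j^0\twoheadrightarrow S_j^1$ for $j=0,1$. By (T1) and (T4), all four maps in
$$\mathcal C(S_1^0,X)\to\mathcal C(P_1',X)\to\mathbb E(Z,X),\qquad \mathcal C(X,S_0^1)\to\mathbb E(X,P_0')\to\mathbb E(X,Z)$$
are surjective. The two composites have the form $f\mapsto f_*\xi$ and $f\mapsto f^*\xi'$, for fixed $\xi\in\mathbb E(Z,S_1^0)$ and $\xi'\in\mathbb E(S_0^1,Z)$. As $Z\in\mathcal Z$, they kill morphisms factoring through $\mathcal U$. So our modules are quotients of $\underline{\mathcal C}(S_1^0,X)$ and $\underline{\mathcal C}(X,S_0^1)$, which are free of finite rank by (3). ∎

**Proof of part (1) of the Theorem.** Suppose that complements $X$ and $X'$ satisfy the same alternative of Lemma 2. Then $\mathbb E(X,X')=0=\mathbb E(X',X)$, so $X'\in\operatorname{add}(\mathcal U,X)$ by Lemma 1(b). By (3), $X'\cong X^n$ in $\underline{\mathcal C}$. Since $\underline{\mathrm{End}}(X')$ is local, $n=1$. ∎

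## 4. The second complement

We now assume the hypotheses of part (2). We use Bongartz's construction [B] and its dual, arranged as a mutation pair in the spirit of [IY] and [LPZ, §3]. The exchange conflation then comes with the construction.

**Lemma 3.** *Let $K\overset{i}{\rightarrowtail}U\overset{p}{\twoheadrightarrow}L$ be a conflation with $U\in\mathcal U$. Then:*

*(a) $\mathbb E(K,\mathcal Z)=0=\mathbb E(\mathcal Z,L)$.*

*(b) $L\in\mathcal Z$ if and only if $i$ is a left $\mathcal U$-approximation. Dually, $K\in\mathcal Z$ if and only if $p$ is a right $\mathcal U$-approximation.*

*Proof.* Part (a) is immediate from (T4). In particular $\mathbb E(\mathcal U,L)=0$. For $U'\in\mathcal U$, the group $\mathbb E(L,U')$ is the cokernel of $\mathcal C(U,U')\to\mathcal C(K,U')$. This proves the first half of (b), and the second half is dual. ∎

Call such a conflation an *exchange* if both $K$ and $L$ lie in $\mathcal Z$. Let $\mathcal B$ be the class of first terms of exchanges, and $\mathcal J$ the class of last terms.

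**Lemma 4.** *The classes $\mathcal B$ and $\mathcal J$ are tilting subcategories, and $\mathcal B\cap\mathcal J=\mathcal U$.*

*Proof.* Both classes contain $\mathcal U$, are closed under finite sums, and are rigid by Lemma 3(a).

Let $K\rightarrowtail U\twoheadrightarrow L$ be an exchange. For a summand $K'$ of $K$, the composite $K'\to K\to U$ is an inflation and a left $\mathcal U$-approximation. So $K'\in\mathcal B$ by Lemma 3(b). Dually, $\mathcal J$ is closed under summands. If $K$ also lies in $\mathcal J$, then $\mathbb E(L,K)=0$, so the exchange splits and $K\in\mathcal U$. Thus $\mathcal B\cap\mathcal J=\mathcal U$.

Let $P$ be projective, and choose $P\rightarrowtail Q\twoheadrightarrow I$ with $Q$ projective-injective and $I$ injective. Note that $Q\in\mathcal U$. Add $P\to Q$ as a component to a left $\mathcal U$-approximation of $P$, and add $Q\to I$ to a right $\mathcal U$-approximation of $I$. This gives conflations
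$$P\rightarrowtail U_1\twoheadrightarrow J,\qquad B'\rightarrowtail U_2\twoheadrightarrow I$$
with $U_1,U_2\in\mathcal U$. By Lemma 3(b), $J$ and $B'$ lie in $\mathcal Z$.

The pullback of $U_2\twoheadrightarrow I$ and $Q\twoheadrightarrow I$ gives conflations $P\rightarrowtail B\twoheadrightarrow U_2$ and $B'\rightarrowtail B\twoheadrightarrow Q$. The latter splits, so $B\in\mathcal Z$.

The pushout of $P\rightarrowtail B$ and $P\rightarrowtail U_1$ gives conflations $B\rightarrowtail E\twoheadrightarrow J$ and $U_1\rightarrowtail E\twoheadrightarrow U_2$. The latter splits, so the former is an exchange.

Hence $P\rightarrowtail B\twoheadrightarrow U_2$ is a $\mathcal B$-coresolution and $P\rightarrowtail U_1\twoheadrightarrow J$ is a $\mathcal J$-coresolution. ∎

**Proof of part (2) of the Theorem.** Let $X$ be a complement. If $\mathbb E(X,\mathcal Z)=0$, then there are no extensions in either direction between the tilting subcategories $\operatorname{add}(\mathcal U,X)$ and $\mathcal B$. They are therefore equal, by Lemma 1(b). Otherwise $\mathbb E(\mathcal Z,X)=0$ by Lemma 2, and in the same way $\operatorname{add}(\mathcal U,X)=\mathcal J$.

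We treat the first case. In the second, the other complement is obtained by reversing the arrows in the next two steps, and we then swap the two names. Choose an exchange $X\rightarrowtail U\twoheadrightarrow Y$, of class $\delta$.

*The ring $\underline{\mathrm{End}}(Y)$ is local.* The maps $f\mapsto f_*\delta$ on $\mathrm{End}(X)$ and $h\mapsto h^*\delta$ on $\mathrm{End}(Y)$ are onto $\mathbb E(Y,X)$ by (T1). By (T1) and Lemma 3(b), their kernels consist of the morphisms factoring through $\mathcal U$. So they induce additive bijections
$$\underline{\mathrm{End}}(X)\ \cong\ \mathbb E(Y,X)\ \cong\ \underline{\mathrm{End}}(Y). \tag{4}$$
If $f_*\delta=h^*\delta$ and $f'_*\delta=h'^*\delta$, then $(ff')_*\delta=h'^*f_*\delta=(hh')^*\delta$. Thus the composite bijection is a ring isomorphism.

*We have $\operatorname{add}(\mathcal U,Y)=\mathcal J$.* Since $\mathcal B=\operatorname{add}(\mathcal U,X)$, every exchange is a direct summand of an exchange
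$$X^n\oplus U'\rightarrowtail U''\twoheadrightarrow L,\qquad U'\in\mathcal U.$$
Compare this with $X^n\oplus U'\rightarrowtail U^n\oplus U'\twoheadrightarrow Y^n$. By Schanuel's lemma, $L$ is a summand of $Y^n\oplus U''$.

Hence $Y$ is a complement. By (4), $\mathbb E(Y,X)\ne0$, whereas $\mathbb E(X,X)=0$. So $Y\not\cong X$ in $\underline{\mathcal C}$, and by part (1) there are exactly two complements. The approximation properties are given by Lemma 3(b). A conflation $Y\rightarrowtail U'\twoheadrightarrow X$ with $U'\in\mathcal U$ would split, because $\mathbb E(X,\mathcal Z)=0$. This is impossible since $X\notin\mathcal U$.

*Other representatives.* The object $X$ was any complement with $\mathbb E(X,\mathcal Z)=0$, so we need only vary $Y$. Let $j:Y'\to Y$ be invertible in $\underline{\mathcal C}$, and realize $j^*\delta$ by $X\rightarrowtail E\twoheadrightarrow Y'$. For $Z\in\mathcal Z$, the connecting maps
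$$\mathcal C(X,Z)\to\mathbb E(Y',Z),\qquad \mathcal C(Z,Y')\to\mathbb E(Z,X)$$
are surjective, because those of $\delta$ are. Since $\mathbb E(X,Z)=0=\mathbb E(Z,Y')$, (T1) gives $\mathbb E(E,Z)=0=\mathbb E(Z,E)$. By Lemma 1(b), $E\in\mathcal B\cap\mathcal J=\mathcal U$, so this conflation is also an exchange. ∎

**Proof of part (3) of the Theorem.** Let $\mathcal C$ be Krull–Schmidt. If $M\notin\mathcal U$ is indecomposable, its endomorphisms factoring through $\mathcal U$ lie in the radical of the local ring $\mathrm{End}(M)$. Two consequences follow. The objects with local $\underline{\mathrm{End}}$ are exactly the sums $M\oplus U$ with such an $M$ and $U\in\mathcal U$. Also, two such indecomposables are isomorphic in $\underline{\mathcal C}$ only if they are isomorphic in $\mathcal C$. This proves the first assertion.

By (4), the classes of two exchanges from $X$ to $Y$ differ by a unit of $\underline{\mathrm{End}}(X)$. This unit lifts to an automorphism of the indecomposable $X$, so the two conflations are isomorphic. ∎

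## 5. Silting is the same as tilting

This section reproves a known result of [AT] by the usual Auslander–Buchweitz method. It is independent of Sections 3 and 4.

**Proposition.** *A rigid subcategory $\mathcal T$ is silting if and only if it is tilting.*

*Proof.* If $\mathcal T$ is tilting, a thick subcategory containing it contains every projective, hence every object.

For the converse, let the letter $T$, with any decoration, denote objects of $\mathcal T$. Let $\mathcal F$ be the class of objects $F$ with a conflation $F\rightarrowtail T^0\twoheadrightarrow T^1$. Let $\mathcal G$ be the class of objects $G$ with a conflation $T_1\rightarrowtail T_0\twoheadrightarrow G$. By (T4), $\mathbb E(\mathcal F,\mathcal T)=0=\mathbb E(\mathcal T,\mathcal G)$.

By (T2) and its dual, an object $W$ has a conflation $W\rightarrowtail G\twoheadrightarrow T$ with $G\in\mathcal G$ if and only if it has a conflation $T'\rightarrowtail F\twoheadrightarrow W$ with $F\in\mathcal F$. Let $\mathcal W$ be the class of such objects. Its definition is self-dual, it contains $\mathcal T$, and it is closed under finite sums.

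*Step 1. Given $A\rightarrowtail B\twoheadrightarrow T$, we have $A\in\mathcal W$ if and only if $B\in\mathcal W$. Dually, the same holds given $T\rightarrowtail A\twoheadrightarrow B$.*

From $B\rightarrowtail G\twoheadrightarrow T'$, (T2) gives $A\rightarrowtail G\twoheadrightarrow T\oplus T'$. From $A\rightarrowtail G\twoheadrightarrow T'$, (T3) gives $B\rightarrowtail G\oplus T\twoheadrightarrow T'$.

*Step 2. If two terms of a conflation $A\rightarrowtail B\twoheadrightarrow C$ lie in $\mathcal W$, so does the third.*

Suppose $A\in\mathcal W$, with conflations $A\rightarrowtail G\twoheadrightarrow T$ and $T_1\rightarrowtail T_0\twoheadrightarrow G$. Then (T3) gives $B\rightarrowtail E\twoheadrightarrow T$ and $G\rightarrowtail E\twoheadrightarrow C$. Construction (1) in the proof of (T4) gives $T_0\rightarrowtail H\twoheadrightarrow C$ and $T_1\rightarrowtail H\twoheadrightarrow E$. By Step 1, either all or none of $B,E,H,C$ lie in $\mathcal W$. The case $C\in\mathcal W$ is dual, since the existence of the conflations (1) is a self-dual statement.

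*Step 3. The direct summands of objects of $\mathcal W$ form a thick subcategory.*

If two terms of $A\rightarrowtail B\twoheadrightarrow C$ are such summands, add a split conflation to put both terms in $\mathcal W$, and apply Step 2. For example, if $A\oplus A'$ and $B\oplus B'$ lie in $\mathcal W$, add the split conflation with ends $A'$ and $A\oplus B'$.

*Step 4. If $\mathcal T$ is silting, every projective $P$ has a $\mathcal T$-coresolution.*

By Step 3, $P$ is a summand of some $W\in\mathcal W$. So there is a deflation $F\twoheadrightarrow W\twoheadrightarrow P$ with $F\in\mathcal F$. It splits, and $F\cong P\oplus P'$.

In a conflation $F\rightarrowtail T^0\twoheadrightarrow T^1$, the inflation is a left $\mathcal T$-approximation. So are its restrictions to $P$ and $P'$, which give conflations
$$P\rightarrowtail T^0\twoheadrightarrow K,\qquad P'\rightarrowtail T^0\twoheadrightarrow K'.$$
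By (T1), $\mathbb E(K\oplus K',\mathcal T)=0$. Compare the sum of these two conflations with $F\rightarrowtail T^0\twoheadrightarrow T^1$. Schanuel's lemma gives $K\oplus K'\oplus T^0\cong T^0\oplus T^0\oplus T^1$, so $K\in\mathcal T$. ∎

## 6. Why complements are counted modulo $\mathcal U$

If $\mathcal C$ is not Krull–Schmidt, hypotheses (a)–(c) do not allow one to count indecomposable complements in $\mathcal C$ itself.

Let $\mathcal C$ be the exact category of finite-dimensional representations $V_1\to V_2$ over a field $k$ with $\dim V_2$ even. Put $P=(0\to k)$, $Q=(k\xrightarrow{1}k)$ and $I=(k\to0)$. The objects of $\mathcal C$ are the sums $P^a\oplus Q^b\oplus I^c$ with $a+b$ even. Such an object is projective when $c=0$ and injective when $a=0$. The conflations
$$P\oplus Q\rightarrowtail Q^2\twoheadrightarrow I,\qquad P^a\oplus Q^b\rightarrowtail Q^{a+b}\twoheadrightarrow I^a$$
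show that $\mathcal C$ is 0-Auslander.

Take $\mathcal U=\operatorname{add}Q^2$. Hypotheses (a) and (b) hold by Hom-finiteness. Hypothesis (c) holds because the reduction is equivalent, as an additive category, to $\operatorname{mod}k\times\operatorname{mod}k$. Yet $P^2$, $P\oplus Q$ and $I$ are three non-isomorphic objects, each indecomposable in $\mathcal C$, and each completes $\mathcal U$ to a tilting subcategory. Modulo $\mathcal U$ there are exactly two complements, $P\oplus Q$ and $I$, as the Theorem asserts.
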